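# Roberson's conjecture for classes generated by interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schindling proved that the classes of bounded pathwidth with $k_1$ reusable and $k_2$ non-reusable pebbles are homomorphism distinguishing closed. We prove this for every minor-closed, union-closed class generated by interval graphs. The key result is that if a minor of an interval graph $\Gamma$ has a weak oddomorphism to $G$, then $G$ is a minor of the same graph $\Gamma$. This determines the distinguishing power of the all-in-one bijective pebble game under any restriction on the pebble sequence. We show that the minor theorem fails for chordal graphs, and we prove a numerical substitute for tree decompositions.

## 1. Introduction

Graphs are finite and simple. For a class $\mathcal F$, write $G\equiv_{\mathcal F}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. The class is *homomorphism distinguishing closed* (*h.d. closed*) if for every $F'\notin\mathcal F$ there are graphs $G\equiv_{\mathcal F}H$ with $\hom(F',G)\ne\hom(F',H)$.

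Roberson [16] conjectured that every class closed under minors and disjoint unions is h.d. closed. He introduced weak oddomorphisms (Section 2) and asked whether a weak oddomorphism from $F$ to a connected graph $G$ forces $G$ to be a minor of $F$.

### Previous results

Kristjánsson answered the question negatively [9] and then refuted the conjecture [10]. Čertík [5] determined the least order of a counterexample to the question for targets $K_n$ with $n\ge 8$. A proof of the weak form of the conjecture, which only separates $\equiv_{\mathcal F}$ from isomorphism, appears in the working paper [11]. (For [9–11] we rely on the accounts in [5, 6, 15].) The problem now is to find general sufficient conditions for h.d. closedness [6].

The following classes are known to be h.d. closed:

- planar graphs and graphs of bounded degree (Roberson [16]);
- graphs of bounded treewidth (Neuen [14]), treedepth (Fluck, Seppelt and Spitzer [7]) or pathwidth (Seppelt [18]);
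- graphs with a tree decomposition of bounded width and depth (Adler and Fluck [1]);
- union-closed classes of forests closed under topological minors, and several classes built by vertex deletion, vertex elimination and small clique-sums (Neuen and Seppelt [15]).

Schindling [17] proved h.d. closedness for path and tree classes with restricted reusability. His main technical result concerns the class $\mathcal P^{(k_1,k_2)}$ of graphs that have a path decomposition with bags of size at most $k_1$ after deleting at most $k_2$ vertices. He shows that its closure $\dot\cup\mathcal P^{(k_1,k_2)}$ under disjoint unions is h.d. closed.

### New results

**Theorem 1.** *Let $\Gamma$ be an interval graph and $F$ a minor of $\Gamma$. If there is a weak oddomorphism $F\to G$, then $G$ is a minor of $\Gamma$.*

In particular, Roberson's question has a positive answer whenever $F$ is an interval graph. The earlier results on path decompositions show that certain parameters do not increase along weak oddomorphisms. Theorem 1 bounds every minor-monotone parameter of $G$ by its value on $\Gamma$.

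For a class $\mathcal G$, let $\langle\mathcal G\rangle$ be the class of graphs each of whose components is a minor of a member of $\mathcal G$. This is the minor-closed, union-closed class generated by $\mathcal G$.

**Theorem 2.** *For every class $\mathcal G$ of interval graphs, $\langle\mathcal G\rangle$ is h.d. closed.*

Schindling's path theorem is the case where $\mathcal G$ consists of the interval graphs that have clique number at most $k_1$ after deleting at most $k_2$ vertices. The pathwidth and treedepth theorems are also special cases, the latter because closures of rooted forests are interval graphs.

Theorem 2 lets us treat arbitrary patterns of requantification. A *schedule* is a nonempty word $w=z_1\cdots z_n$ whose letters are variables, or pebbles. Let $\operatorname{nx}(i)$ be the least $j>i$ with $z_j=z_i$, or $n+1$ if there is none. Let $\Gamma_w$ be the intersection graph of the intervals
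$$\Lambda_i=[\,i,\ \operatorname{nx}(i)-\tfrac12\,],\qquad 1\le i\le n.$$

The *$w$-type* of a tuple $(a_1,\dots,a_n)$ of vertices records, for each edge $ij$ of $\Gamma_w$, whether $a_i$ and $a_j$ are equal, adjacent, or neither. Write $G\equiv_wH$ if there is a bijection $V(G)^n\to V(H)^n$ preserving $w$-types. This says that Duplicator wins the all-in-one bijective pebble game of Montacute and Shah [13] when Spoiler announces the pebble sequence $w$.

For a set $W$ of schedules, write $G\equiv_WH$ if $G\equiv_wH$ for all $w\in W$, and put $\mathcal F_W=\langle\{\Gamma_w:w\in W\}\rangle$.

**Theorem 3.**

*(a) For every set $W$ of schedules, $\equiv_W$ coincides with $\equiv_{\mathcal F_W}$. The function $\hom(F,\cdot)$ is $\equiv_W$-invariant if and only if $F\in\mathcal F_W$. Hence $\equiv_W$ implies $\equiv_{W'}$ if and only if $\mathcal F_{W'}\subseteq\mathcal F_W$.*

*(b) For a connected graph $G$ and a schedule $w$, the following are equivalent:*

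1. *$G$ is a minor of $\Gamma_w$.*
2. *Searchers moving in the order $w$ can catch an invisible fugitive on $G$.*
3. *They can do so monotonically.*
4. *The two CFI graphs of $G$ are not $\equiv_w$-equivalent.*

Schindling's logic ${\land}\mathsf C^{(k_1,k_2)}$ corresponds to one choice of $W$: all words over $x_1,\dots,x_{k_1},y_1,\dots,y_{k_2}$ that use each $y_j$ at most once. Theorem 3 also covers, for example, a separate requantification budget for each variable. It covers round-robin use of $k+1$ variables too, where the graphs $\Gamma_w$ are the $k$-th powers of paths.

The classical monotonicity theorems for graph searching [3, 8, 12] preserve the number of searchers. Part (b) also preserves which searcher moves in which round.

The interval hypothesis in Theorem 1 cannot be relaxed to chordality.

**Proposition 4.** *There are connected chordal graphs $F$ and $G$ with a weak oddomorphism $F\to G$ such that $G$ is not a minor of $F$.*

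A numerical version does hold for all tree decompositions. In a rooted decomposition, $t^-$ denotes the parent of $t$. If $t$ is the root, the bag of $t^-$ is understood to be empty.

**Theorem 5.** *Let $F\to G$ be a weak oddomorphism and $(T,\beta)$ a rooted tree decomposition of $F$. Then $G$ has a tree decomposition $(T,\gamma)$ on the same tree such that, for every node $t$,*
$$|\gamma(t)\cap\gamma(t^-)|\le|\beta(t)\cap\beta(t^-)|,\qquad |\gamma(t)\setminus\gamma(t^-)|\le|\beta(t)\setminus\beta(t^-)|.\tag{1}$$
*Consequently, take any set of rooted trees, each carrying upper bounds for these two quantities at each node. The class of graphs each of whose components has a decomposition on one of these trees, within its bounds, is h.d. closed.*

Theorem 5 contains the h.d. closedness theorems of [1, 7, 14], and so the case $k_2=0$ of Schindling's tree theorem. It allows arbitrary tree shapes and bounds that vary from node to node. It does not cover his tree classes with $k_2>0$. We also leave open whether Theorem 2 extends to chordal graphs.

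## 2. Oddomorphisms

This section collects standard tools. For a vertex set $B$, let $N(B)$ be the set of vertices outside $B$ that have a neighbour in $B$.

A homomorphism $\varphi:F\to G$ is a *weak oddomorphism* if there are maps $\mu:V(F)\to\mathbb F_2$ and $\nu:E(F)\to\mathbb F_2$ such that:

- **(O1)** $\sum_{a\in\varphi^{-1}(v)}\mu(a)=1$ for every $v\in V(G)$.
- **(O2)** $\mu(a)=\sum_{b\in N(a)\cap\varphi^{-1}(v)}\nu(ab)$ for every $a\in V(F)$ and every neighbour $v$ of $\varphi(a)$.

This is Roberson's definition written with indicator functions: $\nu$ marks the edges of a subgraph on which $\varphi$ is an oddomorphism, and $\mu$ marks its odd vertices. The identity map is a weak oddomorphism.

For $B\subseteq V(F)$ and $v\in V(G)$, put
$$m_v(B)=\sum_{a\in B\cap\varphi^{-1}(v)}\mu(a).$$

**Lemma 6.** *If $uv\in E(G)$ and $u,v\notin\varphi(N(B))$, then $m_u(B)=m_v(B)$.*

*Proof.* An edge of $F$ that maps to $uv$ and has one end in $B$ has both ends in $B$. By (O2), each side equals the sum of $\nu$ over these edges. ∎

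Let $G$ be connected and fix $v_0\in V(G)$. For $\varepsilon\in\{0,1\}$, the *CFI graph* $G_\varepsilon$ [4, 16] is defined as follows. Its vertices are the pairs $(v,S)$, where $S$ is a set of edges at $v$ and $|S|\equiv\varepsilon\,[v=v_0]\pmod 2$. The vertices $(u,S)$ and $(v,S')$ are adjacent if $uv\in E(G)$ and $uv\notin S\triangle S'$.

**Lemma 7** (Roberson [16, Theorem 3.13]). *For every graph $F$ we have $\hom(F,G_0)\ge\hom(F,G_1)$. The inequality is strict if and only if there is a weak oddomorphism $F\to G$.*

The next criterion is also essentially from [16]; see also [7].

**Lemma 8.** *Let $\mathcal C$ be a class of connected graphs. Suppose that every connected graph receiving a weak oddomorphism from a member of $\mathcal C$ belongs to $\mathcal C$. Then the class $\mathcal F$ of graphs with all components in $\mathcal C$ is h.d. closed.*

*Proof.* Let $F'\notin\mathcal F$, and let $G\notin\mathcal C$ be a component of $F'$. Let $H_\varepsilon$ be the disjoint union of $G_\varepsilon$ and $F'$. For connected $F$,
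$$\hom(F,H_\varepsilon)=\hom(F,G_\varepsilon)+\hom(F,F').$$
By Lemma 7, $\hom(F,H_0)\ge\hom(F,H_1)$, with equality for $F\in\mathcal C$ and strict inequality for $F=G$. Both counts are positive when $F$ is a component of $F'$. Multiplying over components gives $H_0\equiv_{\mathcal F}H_1$ and $\hom(F',H_0)>\hom(F',H_1)$. ∎

## 3. Straightening a sweep

A *segment* is a compact real interval of positive length. All families of intervals are finite and indexed, so different members may be equal as sets.

For families of segments, write $\mathcal A\sqsubseteq\mathcal B$ if there are pairwise disjoint subfamilies $\mathcal B_A\subseteq\mathcal B$, one for each $A\in\mathcal A$, with $A\subseteq\bigcup\mathcal B_A$. This relation is transitive.

A *layout* of $G$ is a family of segments $(L_v)_{v\in V(G)}$ with $L_u\cap L_v\neq\emptyset$ for every edge $uv$.

**Lemma 9.** *Let $\Gamma$ be the intersection graph of a family $\mathcal B$ of segments. Then $G$ is a minor of $\Gamma$ if and only if $G$ has a layout $\mathcal L\sqsubseteq\mathcal B$.*

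*Proof.* Given a minor model, let $L_v$ be the union of the segments in the branch set of $v$.

Conversely, take disjoint subfamilies $\mathcal B_v$ covering the segments $L_v$. Discard from $\mathcal B_v$ the segments that miss $L_v$. Now $\bigcup\mathcal B_v$ is connected, so $\mathcal B_v$ induces a connected subgraph of $\Gamma$. For an edge $uv$, a point of $L_u\cap L_v$ lies in a member of $\mathcal B_u$ and in a member of $\mathcal B_v$. These two members are adjacent in $\Gamma$. ∎

A *sweep* of $G$ assigns to each vertex $v$ two sets $D_v,C_v\subseteq\mathbb R$, each a finite union of open intervals, such that:

- **(S1)** $D_v$ contains a ray $(-\infty,x)$, and $C_v$ contains a ray $(y,\infty)$.
- **(S2)** $D_u\cap C_v=\emptyset$ whenever $u=v$ or $uv\in E(G)$.
- **(S3)** No right endpoint of a component of $D_v$ is a left endpoint of a component of $C_v$.

Think of $v$ as dirty during $D_v$, clean during $C_v$, and guarded during
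$$K_v=\mathbb R\setminus(D_v\cup C_v).$$
The set $K_v$ has finitely many components, each a segment or a point. The *guards* of the sweep are the components of the sets $K_v$ that are segments. Components that come from different vertices are always treated as different objects.

**Theorem 10.** *If $G$ has a sweep with family of guards $\mathcal K$, then $G$ has a layout $\mathcal L\sqsubseteq\mathcal K$.*

The idea is to cancel some periods in which an already clean vertex is revisited. The guards released in this way are used to cover periods in which vertices become dirty again. Hall's theorem ensures that no guard is needed twice.

*Proof.* Let $d$ be the total number of bounded components of the sets $D_v$, and let $c$ be the corresponding number for the sets $C_v$. We use induction on $c+d$.

Suppose $c+d=0$. Then $D_v=(-\infty,l_v)$ and $C_v=(r_v,\infty)$, with $l_v<r_v$ by (S2) and (S3). For an edge $uv$, (S2) gives $l_u\le r_v$ and $l_v\le r_u$. So the guards $[l_v,r_v]$ form a layout.

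Now suppose $c+d>0$. Replacing each pair $(D_v,C_v)$ by $(-C_v,-D_v)$ gives a sweep, reflects the guards, and exchanges $c$ and $d$. We may therefore assume $c\ge d$, and so $c\ge1$.

**Step 1: a matching.** Let $\mathcal I$ be the family of bounded components of the sets $D_v$. Let $\mathcal J$ be the family of bounded components of the closed sets $\mathbb R\setminus C_v$.

The components of $\mathbb R\setminus C_v$ and of $C_v$ alternate along the line. The first is an unbounded component of $\mathbb R\setminus C_v$, and the last is an unbounded component of $C_v$. So these two sets have equally many bounded components, and
$$|\mathcal J|=c\ge d=|\mathcal I|.$$

For $\mathcal J'\subseteq\mathcal J$, let $\mathcal I(\mathcal J')$ consist of the members of $\mathcal I$ that are contained in some member of $\mathcal J'$, whichever vertices they come from. Choose an inclusion-minimal nonempty $\mathcal J_0\subseteq\mathcal J$ with $|\mathcal I(\mathcal J_0)|\le|\mathcal J_0|$. This is possible because $\mathcal J$ itself qualifies. Put $\mathcal I_0=\mathcal I(\mathcal J_0)$.

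We claim that there is an injection
$$f:\mathcal I_0\to\mathcal J_0\quad\text{with}\quad I\subseteq f(I)\ \text{ for all } I\in\mathcal I_0.$$
Suppose not. By Hall's theorem there is $\mathcal A\subseteq\mathcal I_0$ such that the set $\mathcal B$ of members of $\mathcal J_0$ containing a member of $\mathcal A$ satisfies $|\mathcal B|<|\mathcal A|$. The set $\mathcal B$ is nonempty by the definition of $\mathcal I_0$. Moreover,
$$|\mathcal I(\mathcal J_0\setminus\mathcal B)|\le|\mathcal I_0|-|\mathcal A|<|\mathcal J_0\setminus\mathcal B|.$$
So $\mathcal J_0\setminus\mathcal B$ is a nonempty proper subset of $\mathcal J_0$ that contradicts minimality.

**Step 2: a simpler sweep.** Obtain $D'_v$ from $D_v$ by removing the members of $\mathcal I_0$ that come from $v$. Obtain $C'_v$ from $C_v$ by adding the members of $\mathcal J_0$ that come from $v$.

Each addition merges two consecutive components of $C_v$, so $C'_v$ is a finite union of open intervals. Condition (S1) is clear. Condition (S3) holds because no new left or right endpoints are created.

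For (S2), let $u=v$ or $uv\in E(G)$. Suppose a component $I$ of $D_u$ meets an interval $J$ that was added to $C_v$. The set $I$ is connected and lies in $\mathbb R\setminus C_v$, of which $J$ is a component. Hence $I\subseteq J$. So $I\in\mathcal I_0$, and $I$ was removed.

Thus we have a new sweep with a smaller value of $c+d$. Let $K'_v=\mathbb R\setminus(D'_v\cup C'_v)$, and let $\mathcal K'$ be the new family of guards. By induction and transitivity, it suffices to prove $\mathcal K'\sqsubseteq\mathcal K$.

**Step 3: covering the new guards.** For each $v$, the set $\mathbb R\setminus(C_v\cup D'_v)$ has two partitions into intervals:

- the *atoms* of $v$, which are the components of $K_v$ and the members of $\mathcal I_0$ that come from $v$;
- the *blocks* of $v$, which are the components of $K'_v$ and the members of $\mathcal J_0$ that come from $v$.

The blocks of $v$ are finitely many disjoint closed intervals. Hence each atom of $v$ lies in exactly one block of $v$.

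Form a directed graph on the disjoint union of all atoms and all blocks. Draw an arc from each block of $v$ to each atom of $v$ inside it. Draw an arc from each atom $I\in\mathcal I_0$ to the block $f(I)$. This digraph has three properties:

1. Every node has in-degree at most one, because $f$ is injective. The members of $\mathcal K'$ have in-degree zero.
2. The sinks are exactly the components of the old sets $K_v$.
3. Every other node, viewed as an interval, is covered by its out-neighbours.

By property 1, the nodes reachable from a new guard $K'$ form a finite tree rooted at $K'$, and different new guards give disjoint trees. By properties 2 and 3, $K'$ is covered by the leaves of its tree, which are old guards or single points.

The old guards among these leaves cover all but finitely many points of $K'$. Their union is closed and $K'$ has positive length, so they cover $K'$. Hence $\mathcal K'\sqsubseteq\mathcal K$. ∎

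## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Represent $\Gamma$ by a family $\mathcal B$ of segments. By Lemma 9, $F$ has a layout $(L_a)_{a\in V(F)}\sqsubseteq\mathcal B$. Let $\varphi:F\to G$ be a weak oddomorphism. For $t\in\mathbb R$ and $v\in V(G)$, put
$$B(t)=\{a\in V(F):t<\min L_a\},\qquad K_v=\bigcup_{a\in\varphi^{-1}(v)}L_a,$$
$$D_v=\{t\notin K_v:m_v(B(t))=1\},\qquad C_v=\{t\notin K_v:m_v(B(t))=0\}.$$

The value $m_v(B(t))$ is constant on each component of $\mathbb R\setminus K_v$. So $D_v$ and $C_v$ are finite unions of open intervals. We check that they form a sweep.

- By (O1), the value is $1$ far to the left. It is $0$ far to the right. This gives (S1).
- Since $(L_a)$ is a layout, every $b\in N(B(t))$ has $t\in L_b$. So if $uv\in E(G)$ and $t\notin K_u\cup K_v$, Lemma 6 gives $m_u(B(t))=m_v(B(t))$. This gives (S2).
- Every component of $K_v$ has positive length. This gives (S3).

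Each guard of $v$ is the union of the segments $L_a$ with $\varphi(a)=v$ that it contains. Hence the family $\mathcal K$ of guards satisfies $\mathcal K\sqsubseteq(L_a)$. By Theorem 10, $G$ has a layout
$$\mathcal L\sqsubseteq\mathcal K\sqsubseteq(L_a)\sqsubseteq\mathcal B.$$
By Lemma 9, $G$ is a minor of $\Gamma$. ∎

*Proof of Theorem 2.* By Theorem 1, the class of connected minors of members of $\mathcal G$ satisfies the hypothesis of Lemma 8. ∎

## 5. Arbitrary requantification patterns

**Lemma 11.** *$G\equiv_wH$ if and only if $\hom(M,G)=\hom(M,H)$ for every minor $M$ of $\Gamma_w$.*

*Proof.* Both conditions imply $|V(G)|=|V(H)|$, so assume this. We may also assume that the graphs are nonempty.

For disjoint sets $A,B\subseteq E(\Gamma_w)$, let $n_{A,B}(G)$ count the tuples in $V(G)^n$ with $a_i=a_j$ for all $ij\in A$ and $a_ia_j\in E(G)$ for all $ij\in B$. These numbers are sums of numbers of tuples of given $w$-types. Conversely, by inclusion–exclusion they determine the number of tuples of each $w$-type. So $G\equiv_wH$ if and only if $n_{A,B}(G)=n_{A,B}(H)$ for all $A,B$.

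Let $M_{A,B}$ be obtained from the graph $(\{1,\dots,n\},B)$ by identifying the ends of each edge in $A$ and merging parallel edges. If this creates a loop, then $n_{A,B}$ is identically zero. Otherwise $M_{A,B}$ is a minor of $\Gamma_w$, and $n_{A,B}=\hom(M_{A,B},\cdot)$.

Every minor of $\Gamma_w$ becomes some $M_{A,B}$ after adding isolated vertices. Each isolated vertex multiplies both homomorphism counts by $|V(G)|$. The lemma follows. ∎

*Proof of Theorem 3(a).* By Lemma 11 and multiplicativity over components, $\equiv_W$ coincides with $\equiv_{\mathcal F_W}$. The other two assertions follow because $\mathcal F_W$ is h.d. closed by Theorem 2. ∎

We now define the search game in part (b). It is the node searching game of [17] with the order of moves prescribed. The searchers are the letters of $w=z_1\cdots z_n$, and they start off the graph. In round $i$:

1. Searcher $z_i$ is lifted.
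2. The fugitive may run along any path that avoids the other searchers.
3. Searcher $z_i$ is placed on a vertex $p_i$ or left off the graph.

The possible positions of the fugitive evolve as follows. Put $R_0=V(G)$. Let $R'_i$ be the set of vertices reachable from $R_{i-1}$ in step 2 of round $i$. Let $R_i=R'_i\setminus\{p_i\}$, or $R_i=R'_i$ if no searcher is placed. The searchers *win* if $R_n=\emptyset$. They play *monotonically* if $R'_i=R_{i-1}$ for all $i$.

*Proof of Theorem 3(b).* For a given play, let $S(t)=\{p_i:t\in\Lambda_i\}$. For $t\in(i-\frac12,i)$, this is the occupied set while $z_i$ is lifted. For $t\in[i,i+\frac12]$, it is the occupied set after round $i$.

**1 ⇒ 3.** Take a minor model of $G$ in $\Gamma_w$. Set $p_i=v$ if $i$ lies in the branch set of $v$, and place no searcher if $i$ lies in no branch set. Then $v\in S(t)$ exactly for $t$ in a segment $L_v$, and $(L_v)$ is a layout.

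Put $A(t)=\{v:t<\min L_v\}$. This set avoids $S(t)$, satisfies $N(A(t))\subseteq S(t)$, and is constant on each interval $[i-1,i)$. By induction on $i$, we get $R'_i=R_{i-1}$ and $R_i=A(i)$. Since $A(n)=\emptyset$, the searchers win monotonically.

**3 ⇒ 2** is trivial.

**2 ⇒ 1.** Take a winning play. Define $R(t)=R'_i$ on $(i-\frac12,i)$ and $R(t)=R_i$ on $[i,i+\frac12]$. Put $R(t)=V(G)$ for $t\le\frac12$, and $R(t)=\emptyset$ for $t>n+\frac12$. Let
$$D_v=\{t:v\in R(t)\},\qquad C_v=\text{the interior of }\{t:v\notin R(t)\cup S(t)\}.$$

The set $D_v$ is open because $R_{i-1}\cup R_i\subseteq R'_i$ and $R_n=\emptyset$. Condition (S1) is clear. Condition (S2) holds because $R(t)$ is a union of components of $G-S(t)$. A component of $D_v$ can end only at a time $i$ with $p_i=v$, and then $v\in S(t)$ throughout $[i,i+\frac12]$. This gives (S3).

The set $K_v$ consists of the segments $\Lambda_i$ with $p_i=v$ and finitely many further points. Hence the guards satisfy $\mathcal K\sqsubseteq(\Lambda_i)$. By Theorem 10 and Lemma 9, $G$ is a minor of $\Gamma_w$.

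**1 ⇔ 4.** By Lemmas 7 and 11, $G_0\not\equiv_wG_1$ if and only if some minor of $\Gamma_w$ has a weak oddomorphism to $G$. If $G$ is a minor of $\Gamma_w$, the identity is such a map. The converse is Theorem 1. ∎

## 6. Branching decompositions

### Proof of Proposition 4

Take a triangle $v_1v_2v_3$. Attach a pendant path of length one at $v_2$ and a pendant path of length two at $v_3$. This six-vertex graph is connected, has no universal vertex, and has no nontrivial automorphism. Add two universal vertices and call the result $U$. Then $U$ is chordal and 3-connected, has eight vertices, and all its automorphisms fix $v_1,v_2,v_3$.

To obtain $G$, attach to $U$ at each $v_i$ a clique $Q_i$ of order $21+i$ that shares only $v_i$ with the rest of the graph.

To obtain $F$, take three copies $U^1,U^2,U^3$ of $U$. For each $i$, let $r_i$ be the copy of $v_i$ in $U^i$, and identify the other two copies of $v_i$ to a single vertex $s_i$. The resulting *core* has 21 vertices. It consists of the triangle $s_1s_2s_3$ with one copy of $U$ glued along each edge. Finally, attach a copy $Q'_i$ of $Q_i$ at $r_i$. Both $F$ and $G$ are connected and chordal.

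Let $\varphi:F\to G$ be the natural projection. Take $\nu=1$ on all edges, $\mu=0$ on $s_1,s_2,s_3$, and $\mu=1$ elsewhere. The vertex $s_i$ has zero or two neighbours over each neighbour of $v_i$. Every other vertex has exactly one neighbour over each neighbour of its image. Each fibre contains one or three vertices with $\mu=1$. So $\varphi$ is a weak oddomorphism.

We use the following standard fact. Suppose a graph is built by successively gluing parts along cliques of order less than $k$, and that it contains a minor model of a $k$-connected graph. Then some part meets every branch set, and the intersections form a model in that part.

Suppose $(X_v)_{v\in V(G)}$ is a model of $G$ in $F$. Apply the fact to $Q_3,Q_2,Q_1$ in this order, with the core and the cliques $Q'_i$ as parts. Comparing orders shows that the branch sets of $Q_i$ each contain exactly one vertex of $Q'_i$, and so exhaust $Q'_i$. Since $v_i$ has a neighbour outside $Q_i$, it follows that $r_i\in X_{v_i}$.

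Now apply the fact to $U$, splitting the core into the triangle and $U^1,U^2,U^3$. Each $Q'_i$ meets only one branch set of $U$, and the triangle is too small. So the model of $U$ restricts to some $U^j$. The rest of the argument is symmetric, so take $j=1$.

The restricted model has singleton branch sets and hence defines an automorphism of $U$. Therefore $s_2\in X_{v_2}$ and $s_3\in X_{v_3}$. Every path from $s_2$ to $r_2$ passes through $s_1$ or $s_3$, so $s_1\in X_{v_2}$. Every path from $s_3$ to $r_3$ passes through $s_1$ or $s_2$, so $s_1\in X_{v_3}$. This contradicts the disjointness of the branch sets. ∎

### Proof of Theorem 5

We work from the root down, as Adler and Fluck do [1]. Each step reroutes bags along disjoint paths, a technique familiar from proofs of treewidth duality [2].

**Territories.** Let $\varphi:F\to G$ be the weak oddomorphism. For a node $t$, put $\sigma_t=\beta(t)\cap\beta(t^-)$. Let $B_t$ be the set of vertices of $F$ that occur only in bags of $t$ and its descendants. Define
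$$R_t=\{v\in V(G)\setminus\varphi(\sigma_t):m_v(B_t)=1\},\qquad P_t=\varphi(\beta(t)\setminus\beta(t^-)).$$
At the root, $R_t=V(G)$. Since $N(B_t)\subseteq\sigma_t$, Lemma 6 gives
$$N(R_t)\subseteq\varphi(\sigma_t).\tag{2}$$
We also claim that
$$\text{each component of }G[R_t\setminus P_t]\text{ lies in }R_s\text{ for some child }s\text{ of }t.\tag{3}$$

Indeed, $R_t\setminus P_t$ avoids $\varphi(\beta(t))$. The set $B_t$ is the disjoint union of $\beta(t)\setminus\beta(t^-)$ and the sets $B_s$ for the children $s$ of $t$. So each $v\in R_t\setminus P_t$ has $\sum_s m_v(B_s)=1$, and hence lies in some $R_s$. By (2), $N(R_s)\subseteq\varphi(\beta(t))$, so the whole component of $v$ lies in $R_s$.

**The invariant.** We finish the nodes one at a time, parents before children. An unfinished node is *open* if it is the root or its parent is finished. We maintain a tree decomposition $\gamma$ of $G$, on the finished and open nodes, such that:

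- the inequalities (1) hold at all finished nodes;
- $X_t:=\gamma(t)\setminus\gamma(t^-)$ is contained in $R_t$ for all open nodes $t$.

Initially only the root is present, with bag $V(G)$.

Let $t$ be open, and write $X=X_t$. Since $t$ is a leaf of the current tree, $N(X)\subseteq\gamma(t^-)$, and the other bags form a tree decomposition of $G-X$. Choose $Z$ with $X\subseteq Z\subseteq R_t$ and $|N(Z)|$ minimum. By (2), $|N(Z)|\le|\sigma_t|$. If $t$ is the root, then $Z=V(G)$ and the next two steps are vacuous.

**Disjoint paths.** The graph $G[(Z\cup N(Z))\setminus X]$ contains $|N(Z)|$ disjoint paths from $N(Z)$ to $N(X)$. Otherwise Menger's theorem gives a set $Y$ of fewer than $|N(Z)|$ vertices of this graph that meets all such paths. The set $Z'$ of vertices reachable from $X$ in $G-Y$ then satisfies $X\subseteq Z'\subseteq Z$ and $N(Z')\subseteq Y$. This contradicts the choice of $Z$.

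Write $\Pi_z$ for the path that starts at $z\in N(Z)$. Its other vertices lie in $Z\setminus X$.

**Rerouting.** Let $\pi$ be the partial map that fixes $V(G)\setminus Z$, sends each path $\Pi_z$ to $z$, and is undefined elsewhere. Put $\gamma'(s)=\pi(\gamma(s))$ for every current node $s\ne t$.

The fibres of $\pi$ are connected in $G-X$. So these bags form a tree decomposition of $G-Z$, with $N(Z)\subseteq\gamma'(t^-)$. A connected fibre that meets two adjacent bags also meets their intersection. Hence
$$\gamma'(s)\cap\gamma'(s^-)=\pi\big(\gamma(s)\cap\gamma(s^-)\big),\qquad \gamma'(s)\setminus\gamma'(s^-)\subseteq\pi\big(\gamma(s)\setminus\gamma(s^-)\big).$$
Thus (1) persists at the finished nodes.

Let $s\neq t$ be open. A vertex of $\gamma'(s)\setminus\gamma'(s^-)$ is fixed by $\pi$ and occurs in no other new bag. So it lay in $X_s$, and hence in $R_s$.

**Finishing $t$.** Put $\gamma'(t)=N(Z)\cup(P_t\cap Z)$. Then
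$$\gamma'(t)\cap\gamma'(t^-)=N(Z),\qquad \gamma'(t)\setminus\gamma'(t^-)=P_t\cap Z,$$
so (1) holds at $t$.

By (3), we can assign each component of $G[Z\setminus P_t]$ to a child $s$ of $t$ such that $R_s$ contains it. Let $X_s$ be the union of the components assigned to $s$, and put $\gamma'(s)=X_s\cup N(X_s)$. Since $N(X_s)\subseteq\gamma'(t)$, the result is a tree decomposition of $G$. It satisfies the invariant with $t$ finished.

When all nodes are finished, we have the required decomposition. The assertion about h.d. closedness follows from Lemma 8. ∎
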